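\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\newcommand{\gVar}{\mathcal{V}\mathsf{ar}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\kk}{\mathsf k}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Ser}{\mathsf S}
\newcommand{\Co}{\mathsf H}
\newcommand{\bone}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
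\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ch}{ch}
\newcommand{\MP}[2]{\left\langle #1,\,#2\right\rangle_{\mathrm M}}
\newcommand{\SP}[2]{\left\langle #1,\,#2\right\rangle_{\mathrm S}}

\title{The Mukai pairing: an approach through Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C\u ald\u araru and Willerton that
integral kernels act functorially on Hochschild homology, with adjoint
kernels acting by maps which are adjoint for the Mukai pairing. The proof
rests on one computation, in which the Serre pairing on a product of three
spaces is written as an iterated integral in two orders. This gives both the
existence of adjoint kernels and the invariance of the Serre trace under
partial traces on either side. The Riemann-Roch formula and the Cardy
Condition follow. We keep the original definitions and the original class of
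spaces, and use no differential-graded enhancement.
\end{abstract}

\section*{Introduction}

The aim of this paper is to derive the main results of C\u ald\u araru and
Willerton~\cite{CW} directly from Serre duality, base change and the
projection formula. We begin by recalling those results.

\subsection*{The Hochschild structure}
For a smooth, proper space $X$ put $S_X:=\omega_X[\dim X]$. The diagonal
$\Delta\colon X\to X\times X$ gives the identity kernel, the Serre kernel
and its inverse,
\[ \Id_X:=\Delta_*\cO_X,\qquad \Sigma_X:=\Delta_*S_X,\qquad
   \Sigma_X^{-1}:=\Delta_*S_X^{-1}. \]
The Hochschild homology of $X$ is
$\HH_i(X):=\Hom^{-i}(\Sigma_X^{-1},\Id_X)$. Convolving a class $v$ with
$\Sigma_X$ on the left or on the right produces two morphisms
$\tau_Rv,\tau_Lv\colon\Id_X\to\Sigma_X$. The \emph{Mukai pairing} is
\[ \MP{v}{w}:=\Tr(\tau_Rv\circ\tau_Lw), \]
where $\circ$ is convolution and $\Tr$ is the Serre trace on $X\times X$. A
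kernel $\Phi\in\D(X\times Y)$ has a push-forward
$\Phi_*\colon\HH_\bullet(X)\to\HH_\bullet(Y)$, whose definition is recalled
in Section~\ref{sec:maps}.

\subsection*{The properties to be proved}
The Mukai pairing is non-degenerate, and the main theorem of~\cite{CW}
consists of the following two statements.
\begin{description}
\item[Functoriality] The map $\Phi_*$ depends only on the isomorphism class
  of $\Phi$, identity kernels act as identities, and
  $(\Psi\circ\Phi)_*=\Psi_*\Phi_*$ (Theorem~\ref{thm:funct}).
\item[Adjointness] If $\Psi\dashv\Phi$, then
  $\MP{\Psi_*v}{w}=\MP{v}{\Phi_*w}$ (Theorem~\ref{thm:adj}).
\end{description}
We prove both for kernels equipped with an endomorphism of any degree. We
then deduce the other properties listed in~\cite{CW}: the Chern character is
defined on K-theory (Proposition~\ref{prop:K}), the
Semi-Hirzebruch-Riemann-Roch Theorem holds (Theorem~\ref{thm:hrr}), and so
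does the Baggy Cardy Condition (Theorem~\ref{thm:cardy}).

\subsection*{The perspective of iterated integrals}
The difficulty in~\cite{CW} is to show that the Serre trace is unchanged by
partial traces, on the left and on the right, for one and the same choice of
units and counits. There each kernel is given four adjunctions subject to four
relations, called a polite duality. Two such structures then have to be
compared. This is done in turn for composites, box products, kernels on the
diagonal, structure sheaves and projections, and a general kernel is factored
into these pieces.

Here the only structure attached to a kernel is its evaluation morphism,
which restricts to a diagonal, contracts and integrates. A morphism from one
kernel to the composite of two others is a cohomology class on a triple
product $X\times Y\times Z$. Each trace that we need to compare turns out to
be the Serre pairing of two such classes, with the integration over either $X$
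or $Y$ done first (Theorem~\ref{thm:fubini}). All kernels are treated at once.
Since the Serre pairing is perfect, the same computation produces the
adjunctions, and we never have to check how they behave under composition or
duality.

A different approach passes through differential-graded categories; see
Shklyarov~\cite{Shk}, Polishchuk and Vaintrob~\cite{PV}, and, in an abstract
setting, Campbell and Ponto~\cite{CP}. It uses another definition of the
pairing, based on a K\"unneth map for Hochschild homology, so a comparison
theorem is needed to reach the statements above. Comparisons were given for
varieties by Ramadoss~\cite{Ram} and Polishchuk~\cite{Pol}, and for smooth
proper dg-algebras by Minamoto~\cite{Min}. That approach covers
non-commutative examples which we do not consider. For the spaces
of~\cite{CW}, the present proof dispenses with the enhancement, with the
monoidal structure on Hochschild homology, and with the comparison.

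\subsection*{Note}
The theorems, and the idea of proving adjointness by partial traces, belong
to~\cite{CW} and its predecessor~\cite{Cal}. A one-sided trace identity for
functors is \cite[Proposition~3.1]{Cal}. The formula for the evaluation
morphism is that of Anno and Logvinenko~\cite[Section~3]{AL}; we use their
formula but not their theorem that it induces the counit. Carqueville and
Murfet~\cite{CM} used explicit evaluation maps, given by residues, to prove
the Cardy Condition for Landau-Ginzburg models. Push-forward along a kernel
with an endomorphism is a case of the traces of Ponto and
Shulman~\cite{PS}, and is used in a similar way in~\cite{Pol}. What this paper
contributes is the computation in Theorem~\ref{thm:fubini} and the reduction
of the theory to it.

\subsection*{Synopsis}
Section~\ref{sec:kernels} describes morphisms of kernels by their integrands,
and Section~\ref{sec:serre} describes traces and evaluations in these terms.
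The main computation is in Section~\ref{sec:fubini}. Functoriality and
adjointness are deduced in Sections~\ref{sec:maps} and~\ref{sec:mukai}, and
their consequences in Sections~\ref{sec:chern} and~\ref{sec:cardy}. A short
appendix verifies the two rules for manipulating integrands.

\subsection*{Notation}
We work over an algebraically closed field $\kk$ of characteristic zero. We
write $\D(X)$ for the bounded coherent derived category, and all functors are
derived. Tensor factors are permuted by the symmetry of $\D(X)$ without
comment. The cohomological degree of a homogeneous morphism $\alpha$ is
$|\alpha|$.

\subsection*{The base category of spaces}
As in~\cite{CW}, spaces may be smooth projective schemes, smooth proper
Deligne-Mumford stacks with Serre duality (including quotients by finite
groups), twisted spaces, or compact complex manifolds. The main argument uses
the following standard facts.
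\begin{itemize}
\item Every $\cE\in\D(X)$ has a dual $\cE^\vee$, and pull-back is symmetric
  monoidal. Push-forward is right adjoint to pull-back and satisfies the
  projection formula. Base change holds for the fibre product of a projection
  with any map. In particular the K\"unneth formula holds.
\item (Serre duality.) There is a functional
  $\int_X\colon\Co^0(X,S_X)\to\kk$ such that, for every $\cE$, the induced
  pairing of $\Co^0(X,\cE^\vee\otimes S_X)$ with $\Co^0(X,\cE)$ is perfect.
\end{itemize}
Any functional which is non-zero on each connected component will serve. We
take the identity on a point, and $\int_X\otimes\int_Y$ on
$S_{X\times Y}=S_X\boxtimes S_Y$. In the twisted case, a kernel from
$(X,\alpha)$ to $(Y,\beta)$ is twisted by $\alpha^{-1}\boxtimes\beta$ and its
dual has the inverse twist. The twists cancel in every tensor product whose
cohomology is taken below, so this case needs no separate treatment.

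\section{Kernels and their integrands}
\label{sec:kernels}

In this section we fix notation for the 2-category of kernels and express its
2-morphisms as cohomology classes on products. Until
Section~\ref{sec:maps}, morphisms have degree zero unless we say otherwise.

\subsection{The 2-category $\gVar$.}
A kernel $\Phi\colon X\to Y$ is an object of $\D(X\times Y)$. We write
$\Phi(y,x)$ for its pull-back to any product having factors labelled $y$ and
$x$. The dual $\Phi^\vee$ is regarded as a kernel $Y\to X$. A \emph{word} of
composable kernels $\Phi_i\colon X_i\to X_{i-1}$ has the composite
\begin{equation}\label{eq:word}
 \Phi_1\circ\dots\circ\Phi_n
 =p_*\bigl(\Phi_1(x_0,x_1)\otimes\dots\otimes\Phi_n(x_{n-1},x_n)\bigr),
\end{equation}
where $p$ is the projection to $X_0\times X_n$. Base change and the projection
formula identify every bracketing of the left side with the right side. They
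also allow a letter $\Delta_*\cE$ to be \emph{absorbed}: its two variables
merge into one variable $x$, and the letter is replaced by a factor $\cE(x)$.
These identifications, with $\cE=\cO$ in the second, are the associativity and
unit constraints of the 2-category $\gVar$ of spaces, kernels and morphisms of
kernels. We suppress the constraints from the notation.

Horizontal composition is written $\circ$ or by juxtaposition, and a kernel
also stands for its identity morphism. Vertical composition is written with a
dot, and is performed after juxtaposition. For homogeneous morphisms the
interchange law reads
\[ (\alpha\circ\beta)\cdot(\alpha'\circ\beta')
 =(-1)^{|\beta||\alpha'|}(\alpha\cdot\alpha')\circ(\beta\cdot\beta'). \]

\subsection{Sections.}
By a \emph{section} of $\cE\in\D(W)$ we mean an element of $\Co^0(W,\cE)$.
Sections can be pulled back and multiplied. A section of a tensor product
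containing $\cF^\vee$ and $\cF$ can be \emph{contracted along $\cF$}, by
applying $\cF^\vee\otimes\cF\to\cO$. Thus a morphism $\cE\to\cF$ is a section
of $\cF\otimes\cE^\vee$, and a composite $\cE\to\cF\to\cG$ is a product
contracted along $\cF$.

Sections can also be \emph{integrated over $X$}, using the K\"unneth
projection:
\[ \Co^0(W\times X,\cE\boxtimes S_X)\longrightarrow
   \Co^0(W,\cE)\otimes\Co^0(X,S_X)\xrightarrow{1\otimes\int_X}\Co^0(W,\cE). \]
This acts only on the second K\"unneth factor, so it commutes with pull-backs,
products and contractions performed on $W$. Integrating over several factors,
in any order, gives the integral over their product. No signs arise, since
only components of degree zero contribute. This is the form of Fubini's
theorem that we shall use.

\subsection{Integrands.}
By the adjunction $p^*\dashv p_*$, morphisms $u\colon\Xi\to\Phi_1\cdots\Phi_n$
correspond bijectively to sections
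\[ u(x_0,\dots,x_n)\quad\text{of}\quad
 \Phi_1(x_0,x_1)\otimes\dots\otimes\Phi_n(x_{n-1},x_n)
 \otimes\Xi(x_0,x_n)^\vee. \]
We call this section the \emph{integrand} of $u$. Serre kernels displayed in
the target word are absorbed, so that $\Sigma_X$ contributes a factor $S_X$ and
no new variable. A target word always has at least one other letter.

The first rule for integrands is the following. It is checked in the appendix.

\begin{Lemma}[Substitution]\label{lem:sub}
Let $\Theta$ be a kernel and let $A,B,C$ be words, with $A$ and $B$ possibly
empty. For $u\colon\Xi\to A\Theta B$ and $u'\colon\Theta\to C$, the integrand
of $Au'B\cdot u$ is the product of the integrands of $u'$ and $u$, contracted
along $\Theta$.
\end{Lemma}

\section{Traces and evaluations}
\label{sec:serre}

In this section we describe the two operations on kernels which involve
integration.

\subsection{The Serre trace.}
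For $\Theta\colon Z\to X$ put $\Ser\Theta:=\Sigma_X\Theta\Sigma_Z$, which is
$\Theta\otimes S_{X\times Z}$. The \emph{Serre trace} $\Tr(f)$ of
$f\colon\Theta\to\Ser\Theta$ is obtained by contracting its integrand along
$\Theta$ and integrating over $X\times Z$. We set $\Tr=0$ in non-zero degrees.
When $X=Z=\pt$ this is the supertrace on cohomology.

For $f\colon\Theta\to\Theta'$ and $g\colon\Theta'\to\Ser\Theta$, the pairing
$\Tr(g\cdot f)$ is perfect by Serre duality. Moreover
\begin{equation}\label{eq:cyc}
 \Tr(g\cdot f)=\Tr(\Ser f\cdot g),
\end{equation}
because both sides are the integral of the product of $f$ and $g$, contracted
along $\Theta$ and $\Theta'$. In particular, the trace is preserved by
isomorphisms of kernels.

\subsection{The evaluation of a kernel.}
Let $\Phi\colon X\to Y$ be a kernel and let $q\colon Y\times X\to Y$ be the
projection. Consider
\begin{equation}\label{eq:ev}
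 \Delta^*(\Phi\Sigma_X\Phi^\vee)\xrightarrow{\ \sim\ }
 q_*(\Phi\otimes S_X\otimes\Phi^\vee)\longrightarrow q_*S_X
 \longrightarrow\cO_Y.
\end{equation}
The first arrow is base change, the second is contraction, and the third is
$1\otimes\int_X$ on $q_*S_X=\cO_Y\otimes\Co^\bullet(X,S_X)$.

\begin{Definition}
The \emph{evaluation} $\ev_\Phi\colon\Phi\Sigma_X\Phi^\vee\to\Id_Y$ is the
morphism corresponding to~\eqref{eq:ev} under $\Delta^*\dashv\Delta_*$.
\end{Definition}

The second rule restates this definition for integrands. It too is checked in
the appendix.

\begin{Lemma}[Evaluation]\label{lem:ev}
Let $u\colon\Xi\to A\,\Phi\Sigma_X\Phi^\vee B$, and let $y,x,y'$ be the
variables of $\Phi\Sigma_X\Phi^\vee$. The integrand of
$A\,\ev_\Phi B\cdot u\colon\Xi\to AB$ is obtained from that of $u$ by setting
$y'=y$, contracting along $\Phi$, and integrating over $x$.
\end{Lemma}

\section{Adjoint kernels}
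\label{sec:fubini}

In this section we carry out the main computation, and deduce from it that
every kernel has a left adjoint.

\subsection{Integrating in two orders.}
Fix $\Phi\colon X\to Y$, identify $\Phi^{\vee\vee}$ with $\Phi$, and put
\[ L:=\Phi^\vee\Sigma_Y,\qquad
   \epsilon:=\ev_{\Phi^\vee}\colon L\Phi\to\Id_X,\qquad
   c:=\ev_\Phi\Sigma_Y\colon\Phi\Sigma_XL\to\Sigma_Y. \]
Both $\epsilon$ and $c$ contract along $\Phi$. The first integrates over $Y$
and the second over $X$.

In each part of the next theorem, the integrands of $\beta$ and $g$ are
sections of Serre dual objects on $X\times Y\times Z$. In part~(i), for
example, these objects are
\[ \Phi\otimes\Theta\otimes\Psi^\vee\qquad\text{and}\qquad
 \Phi^\vee\otimes\Theta^\vee\otimes\Psi\otimes S_X\otimes S_Y\otimes S_Z. \]
Write $\SP{g}{\beta}$ for their Serre pairing: multiply them, contract along
$\Phi$, $\Theta$ and $\Psi$, and integrate over $X\times Y\times Z$.

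\begin{Theorem}[Fubini for kernels]\label{thm:fubini}\leavevmode
\begin{itemize}
\item[\textup{(i)}] Given kernels $\Psi\colon Z\to Y$, $\Theta\colon Z\to X$
and morphisms $\beta\colon\Psi\to\Phi\Theta$,
$g\colon\Theta\to\Sigma_XL\Psi\Sigma_Z$, we have
\[ \Tr(g\cdot\epsilon\Theta\cdot L\beta)=\SP{g}{\beta}
   =\Tr(c\Psi\Sigma_Z\cdot\Phi g\cdot\beta). \]
\item[\textup{(ii)}] Given kernels $\Psi\colon Y\to Z$, $\Theta\colon X\to Z$
and morphisms $\beta\colon\Psi\to\Theta L$,
$g\colon\Theta\to\Sigma_Z\Psi\Phi\Sigma_X$, we have
\[ \Tr(g\cdot\Theta\epsilon\cdot\beta\Phi)=\SP{g}{\beta}
   =\Tr(\Sigma_Z\Psi c\cdot gL\cdot\beta). \]
\end{itemize}
\end{Theorem}

\begin{proof}
Start with the right side of~(i). By Lemma~\ref{lem:sub}, the integrand of
$\Phi g\cdot\beta$ is
\[ g(x,y',z)\,\beta(y,x,z)\quad\text{contracted along }\Theta. \]
By Lemma~\ref{lem:ev}, applying $c$ sets $y'=y$, contracts along $\Phi$ and
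integrates over $x$. The trace then contracts along $\Psi$ and integrates over
$y$ and $z$. The result is $\SP{g}{\beta}$.

By~\eqref{eq:cyc}, the left side of~(i) is
$\Tr(\Ser(\epsilon\Theta)\cdot\Ser(L\beta)\cdot g)$. The integrand of
$\Ser(L\beta)\cdot g$ is
\[ g(x,y,z)\,\beta(y,x',z)\quad\text{contracted along }\Psi. \]
Applying $\epsilon$ sets $x'=x$, contracts along $\Phi$ and integrates over
$y$. The trace then contracts along $\Theta$ and integrates over $x$ and $z$.
The result is again $\SP{g}{\beta}$.

In~(ii), the integrand of $gL\cdot\beta$ is $g(z,y',x)\beta(z,x,y)$ contracted
along $\Theta$, and that of $\Ser(\beta\Phi)\cdot g$ is
$g(z,y,x)\beta(z,x',y)$ contracted along $\Psi$. The remaining steps are word
for word those of the two preceding paragraphs.
\end{proof}

\subsection{The left adjoint of a kernel.}

\begin{Corollary}\label{cor:adj}
The morphism $\epsilon$ is the counit of an adjunction $L\dashv\Phi$. That is,
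there is a unit $\eta\colon\Id_Y\to\Phi L$ with
\[ \epsilon L\cdot L\eta=\id_L,\qquad \Phi\epsilon\cdot\eta\Phi=\id_\Phi. \]
\end{Corollary}

\begin{proof}
Consider the map
\[ \Hom(\Psi,\Phi\Theta)\to\Hom(L\Psi,\Theta),\qquad
   \beta\mapsto\epsilon\Theta\cdot L\beta. \]
Its source and target are both perfectly paired with
$\Hom(\Theta,\Ser(L\Psi))$, and the first equality of
Theorem~\ref{thm:fubini}(i) says that it respects these pairings. Hence it is
bijective. Let $\eta$ be the preimage of $\id_L$, which gives the first
identity. The image of $\Phi\epsilon\cdot\eta\Phi$ is
\[ \epsilon\cdot L\Phi\epsilon\cdot L\eta\Phi
   =\epsilon\cdot(\epsilon L\cdot L\eta)\Phi=\epsilon. \]
This is also the image of $\id_\Phi$, which gives the second.
\end{proof}

For any adjunction $\Psi\dashv\Phi$ with unit $\eta$, homogeneous
endomorphisms $\psi$ of $\Psi$ and $\phi$ of $\Phi$ are called \emph{mates} if
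$\phi\Psi\cdot\eta=\Phi\psi\cdot\eta$. By adjunction, an endomorphism of either
kernel has a unique mate. The two identity morphisms are mates.

\section{Induced maps on homology}
\label{sec:maps}

In this section we recall the push-forward, characterize it by two trace
formulas, and prove that it is functorial. From now on morphisms and
Hochschild classes are homogeneous of arbitrary degree.

\subsection{Hochschild homology.}
The isomorphisms $\Sigma\Sigma^{-1}\cong\Id\cong\Sigma^{-1}\Sigma$ are taken,
as in~\cite{CW}, to form an adjoint equivalence, so they induce the same
isomorphism $\Sigma\Sigma^{-1}\Sigma\cong\Sigma$. They give bijections
\[ \tau_R,\tau_L\colon\HH_i(X)\to\Hom^{-i}(\Id_X,\Sigma_X),\qquad
   \tau_Rv=\Sigma_Xv,\quad\tau_Lv=v\Sigma_X. \]
We abbreviate $\tau_Lv$ to $\hat v$.

The form $\Tr(a\circ b)$ on $\Hom^\bullet(\Id_X,\Sigma_X)$ is
\emph{non-degenerate}. Indeed $a\circ b=a\Sigma_X\cdot b$, and
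$a\mapsto a\Sigma_X$ is a bijection onto $\Hom^\bullet(\Sigma_X,\Ser\,\Id_X)$,
so this is Serre duality on $X\times X$.

\subsection{Push-forward.}

\begin{Definition}
For a kernel $\Phi\colon X\to Y$ and $\phi\in\Hom^\bullet(\Phi,\Phi)$, define
$\phi_*\colon\HH_\bullet(X)\to\HH_\bullet(Y)$ by letting $\widehat{\phi_*w}$ be
the composite
\[ \Id_Y\xrightarrow{\ \eta\ }\Phi L
   \xrightarrow{\ \phi\circ\hat w\circ L\ }\Phi\Sigma_XL
   \xrightarrow{\ c\ }\Sigma_Y. \]
The \emph{push-forward} along $\Phi$ is $\Phi_*:=(\id_\Phi)_*$.
\end{Definition}

\begin{Proposition}\label{prop:traces}
Let $\psi\in\Hom^\bullet(L,L)$ be the mate of $\phi$. For every kernel
$K\colon Y\to Z$ and all morphisms $h\colon K\to\Sigma_ZK$ and
$b\colon\Id_Y\to\Sigma_Y$,
\begin{align}
 \Tr(h\circ\widehat{\phi_*w})&=\Tr(h\circ\phi\circ\hat w),\label{eq:right}\\
 \Tr(\widehat{\phi_*w}\circ b)&=(-1)^{|\phi||w|}\Tr(\hat w\circ\psi\circ b).
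 \label{eq:left}
\end{align}
\end{Proposition}

\begin{proof}
We may assume that the total degree is zero, since otherwise the traces
vanish. For~\eqref{eq:right}, apply Theorem~\ref{thm:fubini}(ii) with
\[ \Psi=K,\qquad\Theta=K\Phi,\qquad\beta=K\eta,\qquad
   g=h\circ\phi\circ\hat w. \]
Its left side is $\Tr(g)$ because $\Phi\epsilon\cdot\eta\Phi=\id$. Its right
side is $\Tr(h\circ\widehat{\phi_*w})$ by the interchange law.

For~\eqref{eq:left}, apply Theorem~\ref{thm:fubini}(i) with
\[ \Psi=\Id_Y,\qquad\Theta=L,\qquad\beta=\eta,\qquad
   g=\hat w\circ\psi\circ b. \]
Its left side is $\Tr(g)$ because $\epsilon L\cdot L\eta=\id$. Its right side
is $\Tr(a\circ b)$, where
\[ a=c\cdot\Phi\hat wL\cdot\Phi\psi\cdot\eta
    =c\cdot\Phi\hat wL\cdot\phi L\cdot\eta
    =(-1)^{|\phi||w|}\,\widehat{\phi_*w}.\qedhere \]
\end{proof}

Let us confirm that $\Phi_*$ is the map of \cite[Section~4.3]{CW}. Convolving
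their defining composite with $\Sigma_Y$ gives the composite above, formed with
their choice of $\eta$ and $c$. They construct an adjunction $L\dashv\Phi$
first, and then \emph{define} $c$ by requiring the two traces in
Theorem~\ref{thm:fubini}(i) to agree; this is relation (1+2) of their appendix.
Nothing else was used to prove~\eqref{eq:left}. That formula therefore holds
for their map as well, and it determines the map by non-degeneracy.

\begin{Theorem}[Functoriality]\label{thm:funct}
The map $\phi_*$ depends only on the isomorphism class of the pair
$(\Phi,\phi)$, and $(\Id_X)_*$ is the identity. If $\phi$ and $\psi$ are any
endomorphisms of kernels $\Phi\colon X\to Y$ and $\Psi\colon Y\to Z$, then
$(\psi\circ\phi)_*=\psi_*\phi_*$. In particular
$(\Psi\circ\Phi)_*=\Psi_*\Phi_*$.
\end{Theorem}

\begin{proof}
Formula~\eqref{eq:right} with $K=\Id_Y$ determines $\phi_*$ by non-degeneracy,
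and the first two claims can be read off from it. For
$b\colon\Id_Z\to\Sigma_Z$, three applications of~\eqref{eq:right} give
\begin{align*}
 \Tr\bigl(b\circ\tau_L((\psi\circ\phi)_*w)\bigr)
 &=\Tr(b\circ\psi\circ\phi\circ\hat w)\\
 &=\Tr(b\circ\psi\circ\widehat{\phi_*w})
  =\Tr\bigl(b\circ\tau_L(\psi_*\phi_*w)\bigr),
\end{align*}
the middle one having $K=\Psi$ and $h=b\circ\psi$. As $b$ is arbitrary, the
last claim follows.
\end{proof}

\section{The Mukai pairing and adjoint kernels}
\label{sec:mukai}

In this section we obtain adjointness by comparing the two formulas of
Proposition~\ref{prop:traces}.

\subsection{Adjointness.}
Since $(\tau_Rv)\Sigma=\Sigma v\Sigma=\Sigma\hat v$, the interchange law gives
\[ \tau_Rv\circ\hat w=(\tau_Rv)\Sigma\cdot\hat w=\Sigma\hat v\cdot\hat w
   =(-1)^{|v||w|}\,\hat w\circ\hat v. \]
Taking traces, we find
\begin{equation}\label{eq:mukai}
 \MP{v}{w}=(-1)^{|v||w|}\Tr(\hat w\circ\hat v).
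\end{equation}
In particular the Mukai pairing is non-degenerate.

\begin{Theorem}[Adjointness]\label{thm:adj}
Let $\Psi\colon Y\to X$ be left adjoint to $\Phi\colon X\to Y$, and let $\psi$
and $\phi$ be mates. For $v\in\HH_\bullet(Y)$ and $w\in\HH_\bullet(X)$,
\[ \MP{\psi_*v}{w}=(-1)^{|\phi||v|}\MP{v}{\phi_*w}. \]
In particular $\MP{\Psi_*v}{w}=\MP{v}{\Phi_*w}$.
\end{Theorem}

\begin{proof}
Left adjoints are unique up to an isomorphism respecting units, so by
Theorem~\ref{thm:funct} we may assume that the adjunction is that of
Corollary~\ref{cor:adj}. Formula~\eqref{eq:right} for $L$ and
formula~\eqref{eq:left} for $\Phi$ give
\[ \Tr(\hat w\circ\widehat{\psi_*v})=\Tr(\hat w\circ\psi\circ\hat v)
   =(-1)^{|\phi||w|}\Tr(\widehat{\phi_*w}\circ\hat v). \]
Now apply~\eqref{eq:mukai} at both ends.
\end{proof}

This completes the proof of the main theorem.

\begin{Corollary}
If $\Phi$ induces an equivalence $\D(X)\to\D(Y)$, then $\Phi_*$ preserves the
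Mukai pairing.
\end{Corollary}

\begin{proof}
The cone of $\epsilon\colon L\Phi\to\Id_X$ induces the zero functor. Applying
it to direct images of points shows that all its derived fibres vanish, so it
is zero. Thus $L_*\Phi_*=\id$, and
$\MP{\Phi_*v}{\Phi_*w}=\MP{L_*\Phi_*v}{w}=\MP{v}{w}$.
\end{proof}

\subsection{Pull-back.}
We have not needed the pull-back of~\cite{CW}, but its properties follow in the
same way. Corollary~\ref{cor:adj} for $\Phi^\vee$ makes $\ev_\Phi$ a counit for
$\Phi\Sigma_X\dashv\Phi^\vee$. As $\Sigma_X$ is invertible, $\ev_\Phi$ is also a
counit for $\Phi\dashv R$, where $R:=\Sigma_X\Phi^\vee$. If $\bar\eta$ is the
unit of the latter adjunction, the \emph{pull-back} of $v\in\HH_\bullet(Y)$ is
given by
\[ \tau_R(\Phi^*v):=\Sigma_X\epsilon\cdot R(\tau_Rv)\Phi\cdot\bar\eta. \]

\begin{Proposition}
We have $\MP{\Phi^*v}{w}=\MP{v}{\Phi_*w}$. Consequently $\Phi^*=L_*$, and
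$(\Psi\circ\Phi)^*=\Phi^*\Psi^*$ for composable kernels.
\end{Proposition}

\begin{proof}
Put $\alpha=\tau_Rv\circ\Phi\circ\hat w$, which we may assume has degree zero.
Apply Theorem~\ref{thm:fubini}(i) with $\Psi=\Phi$, $\Theta=\Id_X$, $\beta=\id$
and $g=R\alpha\cdot\bar\eta$. Its left side is
$\Tr(\Ser\epsilon\cdot g)=\MP{\Phi^*v}{w}$. Its right side is $\Tr(\alpha)$,
because $\ev_\Phi\Phi\cdot\Phi\bar\eta=\id$, and this equals $\MP{v}{\Phi_*w}$
by~\eqref{eq:right}. The other claims follow from Theorems~\ref{thm:funct}
and~\ref{thm:adj} and non-degeneracy.
\end{proof}

\section{The Chern character}
\label{sec:chern}

In this section we specialize to kernels whose source is a point.

\subsection{The Chern character and K-theory.}
Let $\bone\in\HH_0(\pt)$ be the identity of $\kk$, and regard $\cE\in\D(X)$ as a
kernel $\pt\to X$. For $e\in\Hom^\bullet(\cE,\cE)$ put
\[ \iota^\cE(e):=e_*\bone,\qquad\ch(\cE):=\cE_*\bone. \]
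Functoriality gives $\Phi_*\ch(\cE)=\ch(\Phi\circ\cE)$, and~\eqref{eq:right}
gives
\begin{equation}\label{eq:ch}
 \MP{v}{\iota^\cE(e)}=\Tr(\tau_Rv\circ e).
\end{equation}
For $e=\id$ this is the characterization of $\ch(\cE)$ which goes back to
Markarian~\cite{Mar}. The next proof uses the familiar degeneration of an
extension over $\PP^1$, as in~\cite{BGS}.

\begin{Proposition}\label{prop:K}
The Chern character induces a homomorphism $\mathsf K_0(X)\to\HH_0(X)$.
\end{Proposition}

\begin{proof}
Take an exact triangle $\cE\to\cF\to\cG\xrightarrow{\delta}\cE[1]$ and a
non-zero section $s$ of $\cO_{\PP^1}(1)$. Define $\cK\colon\PP^1\to X$ by
letting $\cK[1]$ be the cone of
\[ \delta\boxtimes s\colon\cG\boxtimes\cO\to\cE[1]\boxtimes\cO(1). \]
Its fibre $\cK_t$ is isomorphic to $\cF$ if $s(t)\ne0$, and to $\cE\oplus\cG$
if $s(t)=0$. For $v\in\HH_0(X)$, contract the integrand of $\tau_Rv\circ\cK$
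along $\cK$ and integrate over $X$. The result is a section of $\cO_{\PP^1}$,
hence a constant. By base change and~\eqref{eq:ch}, its value at $t$ is
$\Tr(\tau_Rv\circ\cK_t)=\MP{v}{\ch(\cK_t)}$. Traces are additive on direct
sums, so non-degeneracy gives $\ch(\cF)=\ch(\cE)+\ch(\cG)$.
\end{proof}

\subsection{The Euler pairing.}

\begin{Theorem}[Semi-Hirzebruch-Riemann-Roch]\label{thm:hrr}
For $\cE,\cF\in\D(X)$,
\[ \MP{\ch(\cE)}{\ch(\cF)}=\sum_i(-1)^i\dim\Ext^i_X(\cE,\cF). \]
\end{Theorem}

\begin{proof}
Corollary~\ref{cor:adj} for $\cE^\vee\colon X\to\pt$ gives $\cE\dashv\cE^\vee$.
By adjointness, functoriality and~\eqref{eq:ch},
\[ \MP{\cE_*\bone}{\cF_*\bone}=\MP{\bone}{(\cE^\vee\circ\cF)_*\bone}
   =\Tr(\id_{\cE^\vee\circ\cF}). \]
The complex $\cE^\vee\circ\cF\in\D(\pt)$ has cohomology
$\Ext^\bullet_X(\cE,\cF)$, and on a point $\Tr$ is the supertrace.
\end{proof}

\section{The Cardy Condition}
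\label{sec:cardy}

We finish by repeating the last argument with endomorphisms inserted. The
statement in~\cite{CW} is the case $|e|=|f|=0$ of the following; the graded form
appears for dg-categories in~\cite{PV}.

\begin{Theorem}[The Baggy Cardy Condition]\label{thm:cardy}
For $e\in\Hom^\bullet(\cE,\cE)$ and $f\in\Hom^\bullet(\cF,\cF)$, the number
$\MP{\iota^\cE(e)}{\iota^\cF(f)}$ is the supertrace of the operator
\[ {}_fm_e\colon u\mapsto(-1)^{|e|(|f|+|u|)}f\cdot u\cdot e
   \qquad\text{on }\Hom^\bullet(\cE,\cF). \]
\end{Theorem}

\begin{proof}
Let $\eta$ be the unit of $\cE\dashv\cE^\vee$ and let $e'$ be the mate of $e$.
As before,
\[ \MP{e_*\bone}{f_*\bone}=\MP{\bone}{(e'\circ f)_*\bone}=\Tr(e'\circ f). \]
The map $u\mapsto\cE^\vee u\cdot\eta$ identifies $\Hom^\bullet(\cE,\cF)$ with
the cohomology of $\cE^\vee\circ\cF$. It carries ${}_fm_e$ to $e'\circ f$,
since
\begin{align*}
 (e'\circ f)\cdot\cE^\vee u\cdot\eta
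 &=(-1)^{|e|(|f|+|u|)}\,\cE^\vee(f\cdot u)\cdot e'\cE\cdot\eta\\
 &=(-1)^{|e|(|f|+|u|)}\,\cE^\vee(f\cdot u\cdot e)\cdot\eta.\qedhere
\end{align*}
\end{proof}

\appendix

\section{The rules for integrands}

In this appendix we prove Lemmas~\ref{lem:sub} and~\ref{lem:ev}. Serre duality
plays no part. We use only that the base change and projection morphisms are,
by definition, adjoint to maps induced by counits $p^*p_*\to\id$.

\subsection{Unfolding and absorbing.}
Let $p\colon V\times X\to V$ be a projection and $f\colon W\to V$ a map, and
let $\cE\in\D(W)$ and $\cF\in\D(V\times X)$. Base change and the projection
formula give a bijection
\[ \Co^0(W,\cE\otimes f^*p_*\cF)\xrightarrow{\ \sim\ }
   \Co^0(W\times X,\cE\otimes(f\times1)^*\cF), \]
which we call \emph{unfolding}. By the definitions just recalled, it pulls a
section back to $W\times X$ and then applies the counit $p^*p_*\cF\to\cF$. It
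therefore commutes with pull-back in $W$, with multiplication by sections on
$W$, and with morphisms of $\cE$ and of $\cF$. The integrand of a morphism is
obtained by unfolding all the push-forwards in its target. This may be done in
stages, following any bracketing, because that is how the bracketings are
identified with~\eqref{eq:word}.

In the same way, the isomorphism which absorbs a letter $\Delta_*\cE$ is
adjoint to the map induced by the counit $\Delta^*\Delta_*\cE\to\cE$. So it acts
on integrands by setting the two variables of the letter equal and applying this
counit. This commutes with the operations performed on other letters. Hence in
both proofs we may treat the Serre kernels in $A$, $B$ and $C$ as ordinary
letters, and absorb them at the end.

\subsection{The two rules.}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
First regard the composite $C$ as a single kernel. The morphism $Au'B$ is the
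push-forward of $1\otimes u'\otimes1$. It therefore acts on the integrand of $u$
by composition with $u'$, that is, by multiplication by $u'$ followed by
contraction along $\Theta$. Now unfold $C$. This commutes with multiplication by
the integrand of $u$ and with the contraction, and it replaces $u'$ by its
integrand.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ev}]
First regard $M=\Phi\Sigma_X\Phi^\vee$ as a single kernel $M(y,y')$. The
composite $AMB\to A\,\Id_YB\cong AB$ acts on integrands by applying $\ev_\Phi$,
setting $y'=y$, and applying the counit $\Delta^*\Delta_*\cO_Y\to\cO_Y$. By the
definition of $\ev_\Phi$, this amounts to setting $y'=y$ and then
applying~\eqref{eq:ev}.

Now unfold $M$, which commutes with setting $y'=y$. The first arrow
of~\eqref{eq:ev} is base change, so it leaves the unfolded section unchanged.
The second arrow becomes contraction along $\Phi$, by naturality in $\cF$. The
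third becomes integration over $x$, because the K\"unneth isomorphism is the case
$V=\pt$ of unfolding.
\end{proof}

\end{document}
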